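# A short proof of the reconstruction theorem for compact metrizable spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gartside, Pitz and Suabedissen proved that a compact metrizable space is reconstructible from its point-deleted subspaces if and only if it has no universal sequence. We give a short, self-contained proof. One direction is a telescoping identity for topological sums, and it holds for all compact Hausdorff spaces. The other is a pigeonhole argument that uses no continuum theory.

## 1. Introduction

A *card* of a space $X$ is a space homeomorphic to $X\setminus\{x\}$ for some $x\in X$. A *reconstruction* of $X$ is a space with the same cards as $X$, and $X$ is *reconstructible* if all its reconstructions are homeomorphic to $X$. We write $\cong$ for homeomorphism and $\oplus$ for topological sum.

A sequence of sets *converges* to $x$ if every neighbourhood of $x$ contains all but finitely many of them. The space $X$ has a *universal sequence* if for each $x\in X$ there are pairwise disjoint non-empty clopen sets $B^x_0,B^x_1,\dots$ converging to $x$, such that $B^x_n\cong B^y_n$ for all $x,y,n$.

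As in [2], we assume throughout that $X$ has at least three points. Some such convention is necessary, because all two-point spaces have the same cards.

**Theorem 1** (Gartside, Pitz and Suabedissen [1, Theorem 1.1]). *A compact metrizable space is reconstructible if and only if it does not have a universal sequence.*

### The known proof

Topological reconstruction was introduced by Pitz and Suabedissen [3], who noted that the Cantor set is not reconstructible. The only earlier proof of Theorem 1 that I know of is the original one.

To show that a universal sequence prevents reconstruction, [1, §§3–4] refines the sequence to a "thin" system that also describes the neighbourhoods of a dense set of points. A recursively constructed two-sided shift shows that this system is "point-fixing". This implies "complement-equivalence" and "augmentation", which in turn give a non-compact reconstruction.

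For the converse, [1, §2] first shows that a non-reconstructible compact metrizable space has a dense set of one-point components. This uses:

- the theory of maximal finite compactifications in [2, §3];
- the Šura-Bura and boundary bumping lemmas;
- a theorem on locally 3-separating points [2, 4.11], which goes back to Whyburn [4, III(9.2)];
- a category argument on the diameters of components.

### What is new

1. From a universal sequence we obtain a reconstruction by deleting the intersection of a decreasing sequence of clopen sets. The one-line identity (1) below replaces the two-sided shift and all four auxiliary properties. No metric is used.
2. For the converse, we obtain the required clopen sets directly, as differences of two sets that agree on the boundary of a basic open set. This replaces all four ingredients listed above. Connectedness plays no role.
3. The proof also gives two further results (Section 4). Theorem 1 extends to some non-metrizable spaces, and every non-homeomorphic reconstruction of a compact metrizable space is one of its cards.

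We use no result from [1–4], only textbook facts about compact Hausdorff spaces. Several ideas are borrowed. Identity (1) is a variant of the Eilenberg–Mazur swindle, and nested copies of terms of a universal sequence appear in [1, Lemma 4.4]. The set-up of Section 3 reproves observations from [3]. Step 1 adapts the counting of ends in [2, Theorem 3.11], Step 2 is in the spirit of Whyburn's countability arguments, and Step 3 follows [1, Proposition 3.1].

## 2. A universal sequence gives a second reconstruction

**Lemma 2.** *Let $P_0\supseteq P_1\supseteq\cdots$ be clopen subsets of a space $S$, with intersection $L$. Suppose that $P_0,Q_1,Q_2,\dots$ are pairwise disjoint open sets whose union $A$ is closed in $S$, and that $Q_k\cong P_k$ for all $k\ge1$. Then $S\setminus L\cong S$.*

*Proof.* We have

$$
A\setminus L\;=\;\bigoplus_{k\ge0}\big((P_k\setminus P_{k+1})\oplus Q_{k+1}\big)\;\cong\;\bigoplus_{k\ge0}P_k\;\cong\;A. \tag{1}
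$$

Since $A$ is clopen, we can extend this homeomorphism by the identity on $S\setminus A$. ∎

**Proposition 3.** *A Hausdorff space $X$ with a universal sequence has a reconstruction that is the sum of infinitely many non-empty spaces. In particular, if $X$ is compact then it is not reconstructible.*

*Proof.* Note that $x\notin B^x_n$, since otherwise $B^x_n$ would contain later terms of its own sequence. So a non-empty open set properly contains $B^x_n$ whenever $x$ is one of its points and $n$ is large. We can therefore choose recursively clopen sets $P_0\supsetneq P_1\supsetneq\cdots$ of the form $P_k=B^{x_k}_{n_k}$, with $n_0<n_1<\cdots$. Passing to the subsequence $(n_k)$ at every point, we may assume that

$$B^x_k\cong P_k\qquad\text{for all } x \text{ and } k.$$

Put $L=\bigcap_kP_k$ and

$$Z=X\setminus L=(X\setminus P_0)\oplus\bigoplus_{k\ge0}(P_k\setminus P_{k+1}).$$

We show that $Z$ has the same cards as $X$.

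Let $x\in Z$. Choose $j$ with $x\notin P_j$, and then $m\ge j$ such that $B^x_k\cap P_j=\emptyset$ for all $k\ge m$. The clopen sets $P_m,B^x_{m+1},B^x_{m+2},\dots$ are pairwise disjoint subsets of $X\setminus\{x\}$. They converge to $x$ and $X$ is Hausdorff, so their union is closed in $X\setminus\{x\}$. Lemma 2, applied to $S=X\setminus\{x\}$ and $P_m\supseteq P_{m+1}\supseteq\cdots$, gives

$$Z\setminus\{x\}\cong X\setminus\{x\}.$$

It remains to account for the cards $X\setminus\{y\}$ with $y\in L$. Take any $x$ and $m$ as above. Exchanging the disjoint homeomorphic clopen sets $P_m$ and $B^x_m$ gives a homeomorphism $\sigma$ of $X$ with $\sigma(L)\subseteq Z$. Hence

$$X\setminus\{y\}\cong X\setminus\{\sigma(y)\}\cong Z\setminus\{\sigma(y)\}.\qquad ∎$$

## 3. A second reconstruction gives a universal sequence

**Proposition 4.** *If a compact metrizable space $X$ has a reconstruction $Z\not\cong X$, then $X$ has a universal sequence.*

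*Proof.* **Set-up.** The space $Z$ has at least three points, so any two of them lie in a subspace $Z\setminus\{z\}$. Each such subspace is homeomorphic to an open subset of $X$. Hence $Z$ is $T_1$, these subspaces are open in $Z$, and $Z$ is Hausdorff and locally compact. It is also $\sigma$-compact, because the cards of $X$ are.

For each $x\in X$ fix a point $z_x\in Z$ and a homeomorphism $h_x\colon Z\setminus\{z_x\}\to X\setminus\{x\}$. If $Y$ is any Hausdorff space containing $Z$ as an open subspace, extend $h_x$ to

$$q_x\colon Y\to X$$

by sending all remaining points to $x$. This map is continuous. Indeed, let $O\subseteq X$ be open. If $x\notin O$, its preimage is the open set $h_x^{-1}(O)$. If $x\in O$, its preimage is the complement of the compact set $h_x^{-1}(X\setminus O)$.

If $Z$ were compact, taking $Y=Z$ would make the continuous bijection $q_x$ a homeomorphism. So $Z$ is not compact, and therefore none of its cards is compact. Thus the compact space $X$ has no isolated points, and so it is uncountable.

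From now on, $Y=Z\cup\{\infty\}$ is the one-point compactification of $Z$. The map $q_x$ identifies $z_x$ with $\infty$ and makes no other identifications.

Fix an open neighbourhood $N$ of $\infty$. Steps 1 and 2 show that *$N$ contains a clopen neighbourhood of $\infty$*.

Let $S$ be $X$ or $Y$. A *wing* at $s\in S$ is a set $G\subseteq S$ containing $s$ such that

- $G\setminus\{s\}$ is open in $S$, and
- some homeomorphism of $G$ onto an open subset of $N$ sends $s$ to $\infty$.

Say that $s$ *has $k$ wings* if there are $k$ wings at $s$, any two of which meet only in $s$. The intersection of a wing at $s$ with an open neighbourhood of $s$ is again a wing. So having $k$ wings is a local property.

**Step 1: for every $k$, every point of $X$ has $k$ wings.** This is trivial for $k=0$. Assume it for $k$, and let $x\in X$. Choose disjoint open sets $V\ni z_x$ and $V'\ni\infty$ in $Y$, with $V'\subseteq N$.

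The point $z_x$ has an open neighbourhood homeomorphic to an open subset of $X$. So it has $k$ wings, and we may take them inside $V$. The set $V'$ is a wing at $\infty$.

The map $q_x$ is injective on each of the compact sets $\overline V$ and $\overline{V'}$, so it embeds each of them. It also takes open subsets of $Y\setminus\{z_x,\infty\}$ to open subsets of $X$. Hence it takes our $k+1$ wings to wings at $x$, any two of which meet only in $x$. This completes the induction.

**Step 2: subtracting one wing from another.** Fix a countable base of $X$. For each $x\in X$ take three wings $G^x_1,G^x_2,G^x_3$ as in Step 1. Wings are locally compact, so we can choose a basic open set $U_x\ni x$ so small that all three sets $G^x_i\cap\overline{U_x}$ are compact.

Each set $G^x_i\cap\partial U_x$ is then compact. It is also open in $\partial U_x$, since $x\notin\partial U_x$. A compact space with a countable base has only countably many clopen subsets, as each is a finite union of basic sets. So there are only countably many possibilities for $U_x$ together with the three sets $G^x_i\cap\partial U_x$. Since $X$ is uncountable, there are $x\ne y$ with

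$$U_x=U_y=:U\qquad\text{and}\qquad G^x_i\cap\partial U=G^y_i\cap\partial U\quad(i=1,2,3).$$

At most one index $i$ has $y\in G^x_i$, and at most one has $x\in G^y_i$. Choose an index with neither property, and write $G=G^x_i$ and $H=G^y_i$. The set

$$W=(G\cap\overline U)\setminus H$$

contains $x$. Moreover:

- Since $y\notin G$, we have $W=(G\cap\overline U)\setminus(H\setminus\{y\})$. This is a compact set minus an open set, so $W$ is compact.
- Since $G$ and $H$ agree on $\partial U$, we have $W=(G\cap U)\setminus(H\cap\overline U)$. This is an open subset of $G$ minus a compact set, so $W$ is open in $G$.

The homeomorphism of $G$ onto an open subset of $N$ therefore takes $W$ to a compact open neighbourhood of $\infty$ inside $N$, as required.

**Step 3: the universal sequence.** As $Z$ is $\sigma$-compact and not compact, $\infty$ is a non-isolated point of $Y$ with a countable neighbourhood base. Since $N$ was arbitrary, $\infty$ has a base of clopen neighbourhoods $N_0\supsetneq N_1\supsetneq\cdots$. Put $T_n=N_n\setminus N_{n+1}$.

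For each $x\in X$, the compact sets $q_x(N_n)$ converge to $x$, by continuity. Hence, whenever $z_x\notin N_r$, the sets $q_x(T_n)$ for $n\ge r$ are pairwise disjoint clopen copies of the $T_n$ converging to $x$. We need only make the starting index independent of $x$.

Fix $a\neq b$ in $X$. Choose $m$ so large that $z_a,z_b\notin N_m$ and $q_a(N_m)\cap q_b(N_m)=\emptyset$. Given $x\in X$, one of these two compact sets misses $x$, say $q_a(N_m)$. Choose $r>m$ with $z_x\notin N_r$ and $q_x(N_r)\cap q_a(N_m)=\emptyset$. Then

$$q_a(T_m),\ \dots,\ q_a(T_{r-1}),\ q_x(T_r),\ q_x(T_{r+1}),\ \dots$$

are pairwise disjoint non-empty clopen copies of $T_m,T_{m+1},\dots$, and they converge to $x$. So $X$ has a universal sequence. ∎

Propositions 3 and 4 together prove Theorem 1.

## 4. Further consequences

This section is not needed for Theorem 1.

An infinite sum of non-empty spaces is not pseudocompact. So Proposition 3 shows that *every pseudocompact Hausdorff space with a universal sequence is non-reconstructible*. This was known for compact metrizable spaces [1, Proposition 4.1], and for universal sequences whose terms are all homeomorphic [1, Theorem 5.3].

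Problem 1.3 of [1] asks for a characterisation of the reconstructible (first countable) compact spaces. Our proof gives a partial answer.

**Corollary 5.** *Let $X$ be a first countable compact Hausdorff space that is zero-dimensional or has weight $w(X)<|X|$. Then $X$ is reconstructible if and only if it has no universal sequence.*

*Proof.* Proposition 3 applies as it stands. The proof of Proposition 4 used metrizability only twice. The first use was that the cards of $X$ are $\sigma$-compact, and this follows from first countability. The second was the count in Step 2.

If $w(X)<|X|$, use a base of size $w(X)$ in Step 2. There are then at most $w(X)$ possibilities for $U_x$ and the three clopen subsets of its boundary, so the pigeonhole principle still applies.

If $X$ is zero-dimensional, Steps 1 and 2 are unnecessary. In this case $Z$ has a base of compact open sets, and finitely many of them cover $Y\setminus N$. The complement of their union is a clopen neighbourhood of $\infty$ inside $N$. ∎

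The Cantor set $C$ has its own card $C\setminus\{0\}$ as a reconstruction [3]. For compact metrizable spaces, reconstruction can fail only in this way.

**Corollary 6.** *If $X$ is compact metrizable, then every reconstruction $Z\not\cong X$ is a card of $X$.*

*Proof.* Let $T_n\subseteq Z$ be as in Step 3. The space $Z$ is locally homeomorphic to $X$. So by Step 3, every non-empty open subset of $Z$ contains a compact open copy of $T_n$ for all large $n$. The set $T_0$ lies in a card, so we may fix a compatible metric on it.

Put $P_0=T_0$. For $k\ge1$, choose recursively compact open sets $P_k\subseteq P_{k-1}$ and $Q_k\subseteq T_k$ that are copies of the same $T_{n_k}$, with $\operatorname{diam}P_k\le1/k$. Then $\bigcap_kP_k$ consists of a single point $p$. The sets $P_0,Q_1,Q_2,\dots$ are pairwise disjoint and converge to $\infty$, so their union is closed in $Z$. By Lemma 2, $Z\cong Z\setminus\{p\}$. This is a card of $Z$, and hence of $X$. ∎

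## References

Results of [1] are numbered as in its arXiv version.

[1] P. Gartside, M. F. Pitz and R. Suabedissen, *Reconstructing compact metrizable spaces*, Proc. Amer. Math. Soc. **145** (2017), 429–443. arXiv:1510.02654.

[2] P. Gartside, M. F. Pitz and R. Suabedissen, *Reconstructing topological graphs and continua*, Colloq. Math. **148** (2017), 107–122. arXiv:1509.07769.

[3] M. F. Pitz and R. Suabedissen, *A topological variation of the reconstruction conjecture*, arXiv:1311.7625.

[4] G. T. Whyburn, *Analytic Topology*, Amer. Math. Soc. Colloquium Publications 28, 1942.
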